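\documentclass[twocolumn,prd]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\vg}{\vec v\!\cdot\!\nabla}
\begin{document}
\title{Fluctuation-dissipation theorem for thermo-refractive noise
without uniform or local temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct prescription for the spectrum of thermo-refractive
noise that holds in any stable steady state and does not require a local
temperature. Levin's entropy-injection formula is its equilibrium,
diffusive limit. From it we derive bounds valid in every geometry. For a
body conducting heat between temperatures $T_1$ and $T_2$, we find the
sharp limit on the violation of the fluctuation-dissipation relation; it
depends only on $T_1$, $T_2$ and the conductivity law. For phonon
transport in equilibrium, whether diffusive, hydrodynamic or ballistic,
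we prove an optimal upper bound on the spectrum, and show that Levin's
formula is a lower bound on the variance of every exponentially averaged
readout. We also find a white noise floor that survives any cancellation
of the thermo-optic coefficient. As examples we treat a mirror coating at
arbitrary phonon mean free path, a beam crossing a substrate, and a
heat-carrying bar, for which the existing non-equilibrium recipe gives a
correction of the wrong sign.
\end{abstract}
\maketitle

\section{Introduction and main results}

The fluctuation-dissipation theorem (FdT) \cite{CW} turns a noise
calculation into a response calculation. Levin \cite{L08} used it for
readouts of the form
\begin{equation}
X(t)=\int d^3r\, q(\vec r)\,\delta T(\vec r,t),
\label{X}
\end{equation}
which describe the thermo-refractive (TR) noise identified by Braginsky,
Gorodetsky and Vyatchanin (\cite{BGV}, hereafter BGV). One injects
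entropy with density $F_0q\cos\omega t$ and finds the dissipated power
$W_{\rm diss}$. The one-sided spectrum at $f=\omega/2\pi$ is then
\begin{equation}
S={8k_BT\over\omega^2}\,{W_{\rm diss}\over F_0^2}.
\label{levin}
\end{equation}
This method has been extended to the coherent sum of TR and
thermoelastic noise \cite{Evans}, to standing waves \cite{BL}, to
radiating surfaces \cite{DB}, and recently to the MHz band \cite{Grass}.

These works assume that the mean temperature is uniform and that heat
obeys Fourier's law. The first assumption fails in cryogenic detectors,
which must conduct away the absorbed laser power. Komori {\it et al.}
\cite{Komori} treated mechanical noise in this situation, and outlined a
recipe for TR noise in which the dissipation is weighted by the local
temperature. We shall see that this recipe is not exact. The second
assumption fails when the phonon mean free path is comparable to the
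scale on which $q$ varies, as can happen in crystalline coatings and in
microcavities \cite{Panuski}. Moreover, the refractive index depends on
the population of each phonon mode separately, and a single temperature
cannot describe the fluctuations of all these populations.

Here we remove both assumptions. We work on a rigid lattice, within two
standard linear theories of fluctuations about a stable steady state.

{\it Fourier description.} The heat capacity per unit volume $C$ and the
conductivity tensor $\kappa$ may depend on position and temperature. The
heat flux has a random part $\vec\xi$ with \cite{LP}
\begin{equation}
\overline{\xi_i(\vec r,t)\xi_j(\vec r\,',t')}
=2k_BT^2\kappa_{ij}\,\delta(\vec r-\vec r\,')\delta(t-t'),
\label{xi}
\end{equation}
where $T(\vec r)$ is the steady temperature. Each part of the surface is
either a {\it contact}, held at a fixed temperature, or an insulating
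{\it wall}. Noiseless heating of the volume and of the walls is allowed.

{\it Kinetic description.} Phonons in mode $\lambda$ have energy
$\hbar\Omega_\lambda$ and velocity $\vec v_\lambda$, and obey the
Boltzmann equation. Each elementary process $\alpha$ changes the phonon
numbers by integers $\nu_{\alpha\lambda}$ and is an independent source
of Poisson noise \cite{KS}. Its steady rate per unit volume, forward
plus backward, is $A_\alpha(\vec r)$. Rough walls, interfaces and
contacts are represented by thin layers of additional processes. If
$e_\lambda$ is the fluctuation of the energy density in mode $\lambda$,
the readout is
\begin{equation}
X=\int d^3r\sum_\lambda h_\lambda(\vec r)\,e_\lambda(\vec r,t),
\label{Xk}
\end{equation}
with real weights $h_\lambda$. Equation (\ref{X}) is the case of a
single field $e=C\delta T$, with $h=q/C$.

In either description the noise is found in three steps.

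1. Linearize the transport equation about the steady state, writing it
as $\partial_te+{\cal L}e=0$.

2. Solve the single transposed problem
\begin{equation}
(i\omega+{\cal L}^{\rm T})\psi=h.
\label{adj}
\end{equation}
Physically, $\psi_\lambda(\vec r)$ is the response of $X$ to a unit
oscillating power deposited in mode $\lambda$ at $\vec r$.

3. Evaluate, in the kinetic description,
\begin{equation}
S=2\int d^3r\sum_\alpha A_\alpha\Big|\sum_\lambda
\nu_{\alpha\lambda}\hbar\Omega_\lambda\psi_\lambda\Big|^2,
\label{Sk}
\end{equation}
or, in the Fourier description,
\begin{equation}
S=4k_B\int d^3r\;T^2\,\nabla\psi^*\!\cdot\kappa\nabla\psi .
\label{Sf}
\end{equation}

The transposition is the idea behind the impedance-field method for
semiconductor noise \cite{SCJ}, and it has general counterparts for
Markov processes \cite{Kwon}. Our main results are the two theorems
below, which we obtain from it. They control $S$ in any geometry, without
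solving the non-equilibrium noise problem or the Boltzmann equation.

\subsection*{Bodies that carry heat}

Take one material with a scalar conductivity $\kappa(T)$, in the Fourier
description, and define
\begin{equation}
S_0=4k_B\re\int d^3r\,T^2q\,\psi .
\label{S0}
\end{equation}
Thus $S_0/4k_B$ is the in-phase response of $X$ to a heating power
density $T^2q\cos\omega t$, which is a measurable quantity. In
equilibrium Eq.~(\ref{levin}) says that $S=S_0$. Let
$T_1\le T(\vec r)\le T_2$, and put
\begin{equation}
L=\ln{T_2\over T_1},\quad a={d\ln\kappa\over d\ln T},\quad
b={d\over dT}\big[(2+a)T\big].
\end{equation}
Let $b_+=\max(0,\max b)$ and $b_-=\min(0,\min b)$, with extrema taken
over $[T_1,T_2]$.

\medskip\noindent
{\bf Theorem 1.} {\it The following hold for every geometry, readout and
frequency.

(a) If heat enters and leaves only through the contacts, then
\begin{equation}
{2b_-L^2\over L^2+4\pi^2}\le 1-{S_0\over S}\le{2b_+L^2\over L^2+4\pi^2}.
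\label{T1a}
\end{equation}
For $\kappa\propto T^a$ one has $b=2+a$, and the nonzero bound is
attained, as $\omega\to0$, in every body with two contacts at $T_1$ and
$T_2$.

(b) With arbitrary non-negative heating of the volume and the walls,}
\begin{equation}
\Big|1-{S_0\over S}\Big|\le\max|2+a|\;\big(e^L-1-L\big)^{1/2}.
\label{T1b}
\end{equation}

The sign of $b$ is known to control the long-range correlations of
driven diffusive systems \cite{Spohn,MFT}, and independence of geometry
is known for their current statistics \cite{ABDS}. General
non-equilibrium bounds on spectra and on FdT violation
\cite{Dechant,Gu} involve the entropy production rate, which depends on
the shape and size of the body. Equations (\ref{T1a}) and (\ref{T1b})
involve only temperatures and the conductivity law.

\subsection*{Bodies with no local temperature}

Now take the kinetic description in equilibrium. Let $c_\lambda$ be the
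heat capacity of mode $\lambda$ per unit volume, and write
\begin{equation}
\langle\varphi,\chi\rangle=\sum_\lambda c_\lambda\varphi_\lambda^*
\chi_\lambda,\qquad
(\varphi,\chi)=\int d^3r\,\langle\varphi,\chi\rangle .
\end{equation}
The bulk collision operator $K$ acts on the mode temperatures
$\theta_\lambda=e_\lambda/c_\lambda$. It is real, symmetric and
non-negative, and it commutes with the time reversal
$\lambda\to-\lambda$. We assume that it annihilates only the constants,
so that energy is the only conserved quantity. It is otherwise
arbitrary. For fields with $\langle1,w\rangle=0$ at every point we put
$\|w\|_-^2=(w,K^{-1}w)$. The macroscopic coefficients are
$C=\langle1,1\rangle$ and $\kappa_{ij}=\langle v_i,K^{-1}v_j\rangle$.

Split the weights, which are even under $\lambda\to-\lambda$, as
\begin{equation}
h_\lambda=q/C+p_\lambda,\qquad\langle1,p\rangle=0 .
\label{split}
\end{equation}
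The form factor $q$ gives the response to a change of temperature. The
remainder $p$ gives the response to a redistribution of energy among the
modes. Let $S_F$ be Levin's result for this $q$, computed from Fourier's
law with perfect interfaces and contacts, and let
\begin{equation}
S_p=4k_BT^2\|p\|_-^2 .
\end{equation}

\noindent
{\bf Theorem 2.} {\it Parts (a)--(c) hold for every geometry and every
kind of wall scattering.

(a) If $q/C$ is continuous and vanishes on the contacts, then at every
frequency
\begin{equation}
S\le{4k_BT^2\over\omega^2}\int d^3r\,
\nabla{q\over C}\cdot\kappa\nabla{q\over C}+S_p .
\label{T2a}
\end{equation}
For a sinusoidal $q$, $p=0$, and any given $\omega$, $C$ and $\kappa$,
there is a kinetic model that gives equality.

(b) Let $\varphi$ be real and even, with $\langle1,\varphi\rangle=0$,
and let it vanish at all surfaces and interfaces. Then, whatever $q$ is,
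\begin{equation}
S\ge{4k_BT^2\,(\varphi,p)^2\over
(\varphi,K\varphi)+\omega^2\|\varphi\|_-^2+\|\vg\varphi\|_-^2}.
\label{T2b}
\end{equation}

(c) For every averaging time $t_0>0$,
\begin{equation}
\int_0^\infty{S\,df\over1+\omega^2t_0^2}\ge
\int_0^\infty{S_F\,df\over1+\omega^2t_0^2}.
\label{T2c}
\end{equation}

(d) In an unbounded homogeneous medium, let $\psi_F$ solve
$i\omega C\psi_F-\nabla\cdot\kappa\nabla\psi_F=q$, and put
$\varphi_1=K^{-1}(p-\vg\psi_F)$. Then
\begin{equation}
\big|\sqrt S-\sqrt{S_F+S_p}\big|\le2T\sqrt{k_B}\,
\big\|Q(i\omega+\vg)\varphi_1\big\|_- ,
\label{T2d}
\end{equation}
where $Qw=w-\langle1,w\rangle/C$.}

\medskip
The first term in Eq.~(\ref{T2a}) is the familiar adiabatic formula,
normally derived as the high-frequency limit of diffusion. By (a) it
remains an upper bound when heat does not diffuse at all. By (d), the
diffusive limit of the spectrum is $S_F+S_p$, which exceeds Levin's
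result by a white term. By (b), no choice of $q$ removes that term.

Fluctuations of phonon populations, and their kinetic spectra in
unbounded crystals, are known from the theory of quasi-elastic light
scattering \cite{Griffin,CC,Koreeda}. To our knowledge they have not been
included in calculations of TR noise, and the inequalities above are
new.

Section II contains the proofs, Section III three examples, and Section
IV a discussion.

\section{Proof}

\subsection{The prescription}

In the kinetic description the noise source is
$\xi_\lambda=\sum_\alpha\nu_{\alpha\lambda}\hbar\Omega_\lambda
\zeta_\alpha$. The $\zeta_\alpha$ are independent, white in space and
time, and have intensities $A_\alpha$. A Fourier component of the
fluctuation obeys $(i\omega+{\cal L})e=\xi$, so Eq.~(\ref{adj}) gives
\begin{equation}
X=\int d^3r\sum_\lambda\psi_\lambda(i\omega+{\cal L})e_\lambda
=\int d^3r\sum_\lambda\psi_\lambda\xi_\lambda .
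\end{equation}
Adding the independent contributions, and doubling for a one-sided
spectrum, we obtain Eq.~(\ref{Sk}).

In the Fourier description $i\omega C\delta T+\nabla\cdot\vec J=0$, where
\begin{equation}
\vec J=-\kappa\nabla\delta T-\delta T\,\kappa'\nabla T+\vec\xi
\end{equation}
and $\kappa'=\partial\kappa/\partial T$. The transposed equation is
\begin{equation}
i\omega C\psi-\nabla\cdot\kappa\nabla\psi
+(\kappa'\nabla T)\cdot\nabla\psi=q .
\label{adjF}
\end{equation}
Here $\psi=0$ on contacts and $\vec n\cdot\kappa\nabla\psi=0$ on walls,
while both $\psi$ and $\vec n\cdot\kappa\nabla\psi$ are continuous at
interfaces. Multiply by $\delta T$ and integrate by parts:
\begin{align}
X&=\int d^3r\,\big[-\psi\nabla\cdot\vec J
-\nabla\psi\cdot(\vec J-\vec\xi)\big]\nonumber\\
&=\int d^3r\,\nabla\psi\cdot\vec\xi .
\end{align}
With Eq.~(\ref{xi}) this gives Eq.~(\ref{Sf}).

At uniform $T$, Levin's entropy injection produces the temperature
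amplitude $i\omega TF_0\psi$. It therefore dissipates
$W_{\rm diss}={1\over2}\omega^2TF_0^2\int d^3r\,
\nabla\psi^*\cdot\kappa\nabla\psi$, and Eq.~(\ref{Sf}) reduces to
Eq.~(\ref{levin}).

\subsection{Theorem 1}

Put $\sigma=\kappa T^2$ and
\begin{equation}
I_1=\int d^3r\,\sigma|\nabla\psi|^2,\qquad
I_2=\int d^3r\,\kappa|\nabla T|^2|\psi|^2 ,
\end{equation}
so that $S=4k_BI_1$. The steady state obeys
$\nabla\cdot\kappa\nabla T=-P$, where $P$ is the heating density. Heating
of the walls is included in $P$ as a surface term.

{\bf Step 1. An identity for $S_0-S$.} For a single material
Eq.~(\ref{adjF}) reads $i\omega C\psi-\kappa\nabla^2\psi=q$. Multiply by
$T^2\psi^*$, integrate by parts, and take the real part. The surface
terms vanish, and we find
\begin{equation}
S_0-S=2k_B\int d^3r\,\nabla\sigma\cdot\nabla|\psi|^2 ,
\label{id1}
\end{equation}
where $\nabla\sigma=(2+a)T\kappa\nabla T$. If $P=0$, then
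$\nabla^2\sigma=b\kappa|\nabla T|^2$, and $\vec n\cdot\nabla\sigma=0$ on
the walls. A second integration by parts gives
\begin{equation}
S-S_0=2k_B\int d^3r\,b\,\kappa|\nabla T|^2|\psi|^2\qquad(P=0).
\label{id2}
\end{equation}

{\bf Step 2. Elimination of the geometry.} We compare $I_2$ with $I_1$ by
the substitution used to prove Hardy inequalities, with $T$ itself as
the coordinate. Suppose that $y(T)>0$ on $[T_1,T_2]$ and
\begin{equation}
(T^2y')'=-\gamma y .
\label{SL}
\end{equation}
Then $m=T^2y'/y$ satisfies $m'+m^2/T^2=-\gamma$. Expanding a square and
integrating the cross term by parts,
\begin{align}
0&\le\int d^3r\,\sigma\Big|\nabla\psi-{m\over T^2}\,\psi\nabla T\Big|^2
\nonumber\\
&=I_1+\int d^3r\Big[{m^2\over T^2}\kappa|\nabla T|^2|\psi|^2
-m\kappa\nabla T\cdot\nabla|\psi|^2\Big]\nonumber\\
&=I_1-\gamma I_2-\int d^3r\,mP|\psi|^2 .
\label{hardy}
\end{align}
Hence $I_2\le I_1/\gamma$ if $P=0$, and also if $P\ge0$ and $y'\ge0$. The
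functions $y$ used below vanish at an end of the interval. For them we
apply Eq.~(\ref{hardy}) on a slightly larger interval and take the
limit.

{\bf Step 3. Choice of $y$.} For part (a) take
\begin{equation}
y=T^{-1/2}\sin\Big({\pi\over L}\ln{T\over T_1}\Big),\qquad
\gamma={1\over4}+{\pi^2\over L^2}.
\label{y}
\end{equation}
By Eq.~(\ref{id2}), $1-S_0/S$ lies between $b_-I_2/2I_1$ and
$b_+I_2/2I_1$. Since $I_2/I_1\le1/\gamma$, Eq.~(\ref{T1a}) follows.

To see that the bound is attained, let the two contacts be at $T_1$ and
$T_2$, and put $\psi=y(T(\vec r))$. This field satisfies the boundary
conditions, and it solves Eq.~(\ref{adjF}) at $\omega=0$ for the real
form factor $q=-\kappa\nabla^2\psi$. It also obeys
$\nabla\cdot\sigma\nabla\psi=-\gamma\kappa|\nabla T|^2\psi$, so that
$I_1=\gamma I_2$. For constant $b$ this gives equality.

For part (b), let $y$ be the lowest eigenfunction of Eq.~(\ref{SL}) with
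$y(T_1)=0$ and $y'(T_2)=0$. It is positive for $T>T_1$, and
$T^2y'=\gamma\int_T^{T_2}y\,dT\ge0$. The Cauchy--Schwarz inequality
gives
\begin{equation}
y(T)^2\le\Big({1\over T_1}-{1\over T}\Big)\int_{T_1}^{T_2}T^2y'^2dT .
\end{equation}
The last integral equals $\gamma\int y^2dT$. Integrating the inequality
over $T$, we obtain $1/\gamma\le e^L-1-L$. Finally, Eq.~(\ref{id1})
implies $|S-S_0|\le4k_B\max|2+a|\sqrt{I_1I_2}$. Together with
$I_2\le I_1/\gamma$ this proves Eq.~(\ref{T1b}).

\subsection{Theorem 2}

{\bf Step 1. The equilibrium formula.} The mode temperatures obey
$\partial_t\theta+\Lambda\theta={\rm noise}$. Here $\Lambda=\vg+K$,
supplemented by the scattering conditions at surfaces and interfaces.
Define the dissipation form $W[\chi]=\re(\chi,\Lambda\chi)$. We use only
two properties of the boundaries.

(i) They do not destroy entropy, so $W[\chi]\ge(\chi,K\chi)$.

(ii) They leave a common temperature of all modes unchanged. Thus a
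continuous, mode-independent field $g(\vec r)$ that vanishes on the
contacts satisfies the boundary conditions, with $\Lambda g=\vg g$.

For such a field $W[g]=0$, because $\langle1,\vec v\rangle=0$. Since $W$
is a non-negative form, it follows that
\begin{equation}
(g,\Lambda\chi)=-(\vg g,\chi)
\label{null}
\end{equation}
for every $\chi$ satisfying the boundary conditions.

Detailed balance relates the collision operator to the rates:
\begin{equation}
2k_BT^2\langle\theta,K\theta\rangle=\sum_\alpha A_\alpha
\Big|\sum_\lambda\nu_{\alpha\lambda}\hbar\Omega_\lambda
\theta_\lambda\Big|^2 .
\end{equation}
Indeed, to first order in $\theta$, the logarithm of the ratio of the
forward and backward rates is
$-\sum_\lambda\nu_{\alpha\lambda}\hbar\Omega_\lambda\theta_\lambda/k_BT^2$,
and each rate equals $A_\alpha/2$ in equilibrium. The same relation holds
in the boundary layers. Also ${\cal L}^{\rm T}=\Lambda^\dagger$, the
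adjoint with respect to $(\,,\,)$. Equation (\ref{Sk}) therefore becomes
$S=4k_BT^2\re(\psi,\Lambda^\dagger\psi)=4k_BT^2\re(h,\psi)$. Since $h$
and $\Lambda$ are real, $(h,\psi)=(h,\chi)$, where
\begin{equation}
(i\omega+\Lambda)\chi=h .
\end{equation}
Hence
\begin{equation}
S=4k_BT^2\re(h,\chi)=4k_BT^2\,W[\chi].
\label{SW}
\end{equation}

This is again Eq.~(\ref{levin}), provided that the entropy is injected
mode by mode, with density $F_0c_\lambda h_\lambda\cos\omega t$. The mode
temperatures then have amplitude $\theta=i\omega TF_0\chi$, and
$W_{\rm diss}=W[\theta]/2T$.

{\bf Step 2. An estimate for trial fields.} If $\langle1,w\rangle=0$ at
every point, the Cauchy--Schwarz inequality and (i) give
\begin{equation}
|(w,\chi)|\le\|w\|_-\,W[\chi]^{1/2}
\label{CS}
\end{equation}
for any $\chi$ satisfying the boundary conditions. Estimates in this norm
are standard for non-reversible Markov processes \cite{KLO}.

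Let a trial field $\varphi$ satisfy the boundary conditions, and suppose
that its residual $R=h-(i\omega+\Lambda)\varphi$ has
$\langle1,R\rangle=0$. Then
\[
W[\chi-\varphi]=\re(\chi-\varphi,R)\le\|R\|_-W[\chi-\varphi]^{1/2}.
\]
Since $W^{1/2}$ obeys the triangle inequality,
\begin{equation}
\big|W[\chi]^{1/2}-W[\varphi]^{1/2}\big|\le\|R\|_- .
\label{trial}
\end{equation}

{\bf Step 3. The four bounds.}

(a) Take $\varphi=q/(i\omega C)$. By (ii), $W[\varphi]=0$ and
$R=p+(i/\omega)\vg(q/C)$. The real and imaginary parts of $R$ contribute
separately to $\|R\|_-^2$. For any mode-independent $g$ we have
$\|\vg g\|_-^2=\int d^3r\,\nabla g^*\cdot\kappa\nabla g$. Thus
Eq.~(\ref{trial}) gives Eq.~(\ref{T2a}).

For equality, take two modes with velocities $\pm v$ along $z$ and
$K=Q/\tau$. The diffusivity is $D=\kappa/C=v^2\tau$. For $q\propto\cos
kz$ and $p=0$, solving the two equations for $\chi$ gives
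\begin{equation}
{(h,\chi)\over(h,h)}=\Big[i\omega+{Dk^2\over1+i\omega\tau}\Big]^{-1}.
\end{equation}
Choose $v=\omega/k$ and $\tau=Dk^2/\omega^2$, which is consistent with
any given $D$ and places $\omega$ at the second-sound resonance. The
right side is then $\tau+1/i\omega$. Its real part is $Dk^2/\omega^2$,
which is the value in Eq.~(\ref{T2a}). In this example
$S/S_F=1+\omega^2\tau^2$, and this ratio can be arbitrarily large.

(b) Since $\langle1,\varphi\rangle=0$ and $\varphi$ vanishes at the
boundaries,
\begin{equation}
(\varphi,p)=(\varphi,h)=(w,\chi),\quad w=(K-\vg-i\omega)\varphi .
\end{equation}
The field $\vg\varphi$ is odd under $\lambda\to-\lambda$, so
$\langle1,w\rangle=0$. The three terms of $w$ are real and even, real and
odd, and imaginary, respectively. They therefore contribute separately
to $\|w\|_-^2$, which equals the denominator of Eq.~(\ref{T2b}). Now
apply Eq.~(\ref{CS}).

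(c) Put $s=1/t_0$ and $\chi_s=(s+\Lambda)^{-1}h$. By Eq.~(\ref{SW}), the
correlation function of $X$ is $k_BT^2(h,e^{-\Lambda|t|}h)$. The left
side of Eq.~(\ref{T2c}) is the variance of the exponential average of
$X$, and so equals $k_BT^2sG$, where
\begin{equation}
G=(h,\chi_s)=s(\chi_s,\chi_s)+W[\chi_s].
\end{equation}
Let $g$ solve $sCg-\nabla\cdot\kappa\nabla g=q$ with the Fourier boundary
conditions. The right side of Eq.~(\ref{T2c}) equals $k_BT^2sG_F$, where
\begin{equation}
G_F=\int d^3r\,qg=s(g,g)+\|\vg g\|_-^2 .
\end{equation}
Using Eqs.~(\ref{null}) and (\ref{CS}), and the Cauchy--Schwarz
inequality once more,
\begin{equation}
G_F=(g,h)=s(g,\chi_s)-(\vg g,\chi_s)\le\sqrt{G_FG}.
\end{equation}
Hence $G\ge G_F$.

(d) Take the Chapman--Enskog field $\varphi=\psi_F+\varphi_1$. Since
$K\varphi=p-\vg\psi_F$,
\begin{equation}
R=q/C-i\omega\psi_F-(i\omega+\vg)\varphi_1 .
\end{equation}
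We have $\langle1,\varphi_1\rangle=0$ and, by parity,
$\langle1,\vg\varphi_1\rangle=-\nabla\cdot\kappa\nabla\psi_F$. The
equation for $\psi_F$ then gives $R=-Q(i\omega+\vg)\varphi_1$. Parity
also gives $W[\varphi]=\|\vg\psi_F\|_-^2+\|p\|_-^2$, so that
$4k_BT^2W[\varphi]=S_F+S_p$. Equation (\ref{trial}) completes the proof.

\section{Thermo-refractive noise in coatings, substrates and
heat-carrying bars}

For the first two examples we use an isotropic medium in which all
phonons have speed $v$, with $K=Q/\tau$. The mean free path is
$\ell=v\tau$ and the diffusivity is $D=v^2\tau/3$. We write
$p_\lambda=q\eta_\lambda/C$, where $\eta_\lambda$ has zero mean and does
not depend on the phonon direction. The number
$\eta_0^2=\langle\eta,\eta\rangle/C$ is the relative variance, over the
modes, of the index shift per unit energy.

For a spatial Fourier component $q_k$, let $\mu$ be the cosine of the
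angle between $\vec v$ and $\vec k$. Then
\begin{equation}
\Big(i\omega+{1\over\tau}+ikv\mu\Big)\chi
={q_k\over C}(1+\eta)+{\langle1,\chi\rangle\over C\tau}.
\end{equation}
Dividing by the first factor and averaging over the modes, we find
$\langle h,\chi\rangle=|q_k|^2{\cal G}/C$, where
\begin{equation}
{\cal G}={\Phi\over1-\Phi/\tau}+\eta_0^2\Phi,\quad
\Phi={1\over kv}\arctan{k\ell\over1+i\omega\tau}.
\label{G}
\end{equation}
Fourier's law would give ${\cal G}=1/(i\omega+Dk^2)$.

\subsection{Mirror coating}

The BGV form factor is
\begin{equation}
q={1\over\pi r_0^2l}\,e^{-(x^2+y^2)/r_0^2}e^{-z/l},\qquad z>0,
\end{equation}
where $r_0$ is the beam radius and $l$ is the penetration depth. We take
a specular surface, so that the problem extends evenly to $z<0$. For a
beam much wider than all the transport lengths,
\begin{equation}
S={4k_BT^2\over\pi^2r_0^2C}\int_0^\infty
{\re{\cal G}\;dk\over(1+k^2l^2)^2}.
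\label{coat}
\end{equation}
This holds for any $\ell/l$ and $\omega\tau$. As a check, the Fourier
value of ${\cal G}$ with $l\to0$ gives
$S=\sqrt2k_BT^2/(\pi r_0^2\sqrt{\omega C\kappa})$, the result of
\cite{BGV,L08}.

In the ballistic limit $\tau\to\infty$, $\re\Phi$ tends to $\pi/2kv$ for
$kv>\omega$ and to zero otherwise. With $u=\omega l/v$,
\begin{equation}
S\to{k_BT^2(1+\eta_0^2)\over\pi r_0^2Cv}
\Big[\ln\Big(1+{1\over u^2}\Big)-{1\over1+u^2}\Big].
\end{equation}
The BGV formula tends to zero as $\kappa\to\infty$. The actual noise
levels off at a value set by the phonon speed.

\subsection{Beam crossing a substrate}

For a travelling beam in a thick substrate, take
$q=e^{-(x^2+y^2)/r_0^2}/(\pi r_0^2H)$ over a length $H$, and neglect the
ends. Then $\int q^2=1/(2\pi r_0^2H)$ and
$\int|\nabla q|^2=(2/r_0^2)\int q^2$. Parts (a) and (b) of Theorem 2,
with $\varphi=q\eta$, give
\begin{equation}
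{S_p\over1+\omega^2\tau^2+2\ell^2/3r_0^2}\le S\le
S_p\Big(1+{\omega_c^2\over\omega^2}\Big),
\label{pinch}
\end{equation}
where
\begin{equation}
S_p={2k_BT^2\eta_0^2\tau\over\pi r_0^2HC},\qquad
\omega_c=\sqrt{2\over3}\,{v\over\eta_0r_0}.
\end{equation}
The Fourier result obeys $S_F\le S_p\omega_c^2/\omega^2$.

For $\omega_c\ll\omega\ll1/\tau$ and $\ell\ll r_0$, the two sides of
Eq.~(\ref{pinch}) agree. The spectrum is then white, and it exceeds
$S_F$ by about $\omega^2/\omega_c^2$. This happens however short the mean
free path is, because $\tau$ cancels from $\omega_c$. For $v=6$~km/s and
the illustrative value $\eta_0=1$, the crossover is near 20~kHz if
$r_0=4$~cm, and near 2~MHz if $r_0=0.4$~mm.

A standing wave adds to $q$ a grating of large wave number $k$, which
produces a separate white term \cite{BL}. At low frequency,
Eq.~(\ref{G}) multiplies the Fourier value of that term by
\begin{equation}
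{x^2\over3}\Big[{\arctan x\over x-\arctan x}
+\eta_0^2\,{\arctan x\over x}\Big],\qquad x=k\ell .
\end{equation}
For $x\gg1$ this factor is about $\pi(1+\eta_0^2)x/6$.

\subsection{Bar carrying heat}

Consider a bar $|z|<d/2$ of unit cross-section, with constant $\kappa$
and $C$, and with contacts at its ends. Write its steady temperature as
$T=T_m(1+\epsilon x)$, where now $x=2z/d$. We read out the temperature of
the midplane, $q=\delta(z)$, in the limit $\omega\to0$. Then
$\psi=(d/4\kappa)\,w(x)$ with $w=1-|x|$, and Eq.~(\ref{Sf}) gives
\begin{equation}
S=S_m\Big(1+{\epsilon^2\over3}\Big),\qquad
S_m={k_BT_m^2d\over\kappa}.
\label{bar}
\end{equation}
Here $S_0=S_m$. For small $\epsilon$ the violation $\epsilon^2/3$ is
close to the upper bound $4\epsilon^2/\pi^2$ of Theorem 1.

The recipe of \cite{Komori}, Eqs.~(1) and (32)--(34), uses Levin's
entropy injection and sets
\begin{equation}
S_K={8k_B\over\omega^2F_0^2}\int dz\,T\,w_{\rm diss},
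\end{equation}
where $w_{\rm diss}$ is the cycle-averaged increase of
$\kappa(\partial_zT)^2/T$. Let $\delta T$ be the first-order response and
$\delta T_2$ the steady second-order response. With primes denoting
$\partial_z$,
\begin{equation}
Tw_{\rm diss}=\kappa T^2\,\overline{[(\delta T/T)']^2}
+2\kappa T'\delta T_2'-\kappa T'^2{\delta T_2\over T}.
\label{K}
\end{equation}
If $\dot s$ is the rate of entropy injection, then
$\delta T=T_m\dot s\,\psi$ and
$\delta T_2=\overline{\dot s\,\delta T(0)}\,\psi\ge0$.

The first term of Eq.~(\ref{K}) contributes exactly $S_m$, because
\begin{equation}
\int_{-1}^1\Big({dw\over dx}-{\epsilon w\over1+\epsilon x}\Big)^2dx
=(1-\epsilon)+(1+\epsilon)=2
\end{equation}
is independent of $\epsilon$. The second term integrates to zero. The
third is negative, and altogether
\begin{equation}
S_K=S_m\Big[1-{\epsilon^2\over2}\int_{-1}^1{w\,dx\over1+\epsilon x}\Big]
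=S_m\Big[1-{\epsilon^2\over2}+O(\epsilon^4)\Big].
\end{equation}
The correction has the opposite sign to that in Eq.~(\ref{bar}). If
$\delta T_2$ is dropped, the recipe gives no correction at all. The
results of \cite{Komori} on mechanical noise are not affected.

\section{Discussion}

The results above improve on the existing direct methods in three ways.

1. Thermal gradients of any size, with temperature-dependent material
properties, still cost only one linear problem per frequency. Theorem 1
tells us when a response measurement is enough. The sapphire fibres
modelled in \cite{Komori} have $\kappa\propto T^{2.2}$ and ends at 16~K
and 22~K. With the ends held at these temperatures,
$0\le1-S_0/S\le0.022$ for every temperature readout and frequency.

2. When Fourier's law is in doubt, the Fourier calculation keeps a
rigorous meaning. Its adiabatic limit bounds the temperature part of the
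spectrum from above, and its full form bounds the averaged noise from
below. Neither statement needs any knowledge of phonon scattering beyond
$C$ and $\kappa$.

3. Designs that suppress thermo-optic noise by cancellation
\cite{Evans,Chal} are tuned to the temperature response, which fixes
only the mean of the weights $h_\lambda$. Even if $q$ vanishes
identically, the floor (\ref{T2b}) remains unless $p$ vanishes too.

The prescription removes the two assumptions at once, but each theorem
removes only one: Theorem 1 uses a local temperature, and Theorem 2 uses
equilibrium. We have also left out the coupling of phonons to strain, and
we have not determined $\eta_0$ for any material. Both are needed before
the white term can be compared with the other noises in a particular
instrument, and they are natural subjects for further work.

\end{document}
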